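\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{AMPLITUDES OF ANOMALOUS PARITY AND THE NECESSITY OF
$I^G(J^{PC})=1^-(\mbox{odd}^{-+})$ EXOTIC STATES IN THE $\rho\pi$ AND
$\gamma\pi$ CHANNELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous $VPPP$ interaction is known to admit an exotic resonance in a
model with adjustable constants. We show that in the limit of many colors it
requires such resonances. Namely, if the $\rho\pi\to\eta\pi$ amplitude is not
identically zero and $m_\rho\neq m_\pi$, then analyticity, unitarity,
crossing, and power bounds of the Regge type force the $\rho\pi$ channel to
contain infinitely many $I^G(J^{PC})=1^-(\mbox{odd}^{-+})$ states, with
unbounded spins. No values of masses or mass gaps are assumed. The $1^{-+}$
wave is treated separately, in the $\gamma\pi$ channel. We point out a form
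factor to which this wave alone contributes and whose QCD asymptotics is fixed
by $F_\pi$. This gives a lower bound on the exotic cross section, valid also
for $N_c=3$, and, for $N_c\to\infty$, infinitely many $\pi_1$ states with
unsuppressed radiative widths.
\end{abstract}

\begin{center}{\bf INTRODUCTION}\end{center}

The $\pi_1(1600)$ with $I^G(J^{PC})=1^-(1^{-+})$ has now been seen in several
diffractively produced final states, including $\rho\pi$ [1], and in
$\chi_{c1}$ decays [2]. The $\eta\pi$ and $\eta'\pi$ signals are described by
one pole [3], and a corresponding resonance is found on the lattice [4]. One
may ask whether the scattering of ordinary mesons could have been consistent
without states of this kind.

The question goes back to the bootstrap calculation of Schechter and Okubo [5]
and to the finite energy sum rules for forward and backward $\pi\eta$
scattering [6], which connect the odd waves with the forward-backward
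asymmetry and the mass difference. Achasov and Shestakov [7] unitarized the
point-like $VPPP$ interaction of vector $(V)$ and pseudoscalar $(P)$ mesons
induced by the Wess-Zumino action. For suitably chosen subtraction constants
they obtained a resonant $1^{-+}$ wave, which established a possibility.

Some general results are available for $N_c\to\infty$. Cohen [8] deduced the
existence of infinitely many narrow exotic mesons from correlators of
quark-gluon currents. The counting rules, however, limit the coupling to a
given channel only from above, and for $\eta\pi$ the leading coupling does
vanish [9]. In the bootstrap of the chiral anomaly [10,11] selection rules are
imposed on the exchanged mesons, and Ref. [11] admits only the $q\bar q$
values of $J^{PC}$. The closest result to ours is that of Albert, Henriksson,
Rastelli, and Vichi [12]. They report that their numerical bootstrap of
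$\rho\rho$ scattering, with prescribed gaps in the spectrum, has no solution
if the exotic sectors are removed.

Here we obtain analytic statements which need no prescribed gaps, specify the
exotic series and the channel, and show that no finite number of exotic states
is enough. The second of them concerns $J=1$ and is given in the last section.
The first uses hadronic amplitudes alone. It exploits the unequal-mass
kinematics from which Freedman and Wang [13] inferred daughter trajectories,
and takes the form of

\begin{center}{\bf A THEOREM ON THE EXOTIC WAVES IN THE REACTIONS
\mbox{\boldmath$VP\to VP$}, \mbox{\boldmath$VP\to PP$}, AND
\mbox{\boldmath$PP\to PP$}}\end{center}

We take $m_u=m_d$ and work to leading order in $1/N_c$. By $\eta$ we mean the
nonstrange isoscalar, which is then degenerate with the pion. Every amplitude
is a sum of planar terms, each having poles in only two channels [14,15]. For
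isospin 1 in the $s$ channel,
\begin{align}
T(\rho\pi\to\rho\pi)&=-(\epsilon'^*\epsilon)\,a
 -(\epsilon p')(\epsilon'^*p)\,b+\ldots\,,\nonumber\\
T(\rho\pi\to\eta\pi)&=\varepsilon_{\mu\nu\tau\kappa}\,
 \epsilon^\mu p^\nu p'^\tau p_\eta^\kappa\,[A(s,t)-A(s,u)+A(t,u)]\,,\\
T(\eta\pi\to\eta\pi)&=H(s,t)+H(s,u)+H(t,u)\,,\nonumber
\end{align}
with $a=a_1(s,t)+a_2(s,u)$, $b=b_1(s,t)+b_2(s,u)$, and $A(s,t)=A(t,s)$. Here
$p$ and $p'$ are the initial and final pion momenta, $t=(p-p')^2$, and the
dots denote terms containing $(\epsilon p)$ or $(\epsilon'^*p')$. The
Lagrangian of Ref. [7] with nonet symmetry approximates $A$ by a constant. We
need only that $A$ is not identically zero. This is so because its residue at
the vector meson pole is proportional to $g_{\omega\rho\pi}g_{\rho\pi\pi}$,
where $g_{\omega\rho\pi}$ is the anomalous coupling.

Let $X(s,y)$ be any of the functions $a_i,b_i,A,H$, and let $w$ be the third
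Mandelstam variable, in which $X$ has no poles. We assume the following.

(i) There are finitely many mesons below any given mass. The function $X$ is
meromorphic, with simple poles at $s=m_n^2$ and $y=m_n^2$. The residues are
those of meson exchanges with factorized couplings, and hence are polynomials
in the other variable.

(ii) There are a number $K$, a pole-free complex disc $D$ centered at a small
$t_0>0$, and a sequence of circles $|s|=R_j\to\infty$ on which
$|X(s,y)|\leq\mbox{const}\,|s|^K$ and $A(s,y)\to0$, uniformly for $y\in D$.

(iii) At fixed $w$ the bound $|X|\leq\mbox{const}\,|s|^K$ holds on the right
halves of these circles for $w\in D$. It also holds on vertical lines as
$|\mbox{Im}\,s|\to\infty$, uniformly for $w$ in any bounded set.

Condition (i) is the usual picture of large-$N_c$ QCD. Condition (ii) follows
from Regge behavior, with $A\sim s^{\alpha_\rho(y)-1}$ and
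$\alpha_\rho(t_0)<1$. Condition (iii) expresses the absence of rising
trajectories in a channel without resonances. Amplitudes of the Veneziano form
[15] have these analytic and asymptotic properties.

Put $\Delta=m_\rho^2-m_\pi^2$ and $\Sigma=2(m_\rho^2+m_\pi^2)$. For elastic
$\rho\pi$ scattering $s+t+u=\Sigma$, the c.m. momentum obeys
$4sq^2=s^2-\Sigma s+\Delta^2$, and the cosine of the scattering angle satisfies
\begin{equation}
z=1+\frac{t}{2q^2}\,,\qquad -z=1+\frac{u-\Delta^2/s}{2q^2}\,.
\end{equation}
Thus the reflection $z\to-z$ takes the point with a given $t$ to the point
with $u=t+\Delta^2/s$.

The natural-parity states of our channel are the ordinary $a_J$ with even $J$
and the exotic $\pi_J$ with odd $J$. Let $g_n$ be the coupling of the state
$n$ to $\rho\pi$ with helicity 1. For integer $k>K$ we define the exotic and
normal series
\begin{equation}
E_k(t)=\sum_{n\in\pi_J}\frac{g_n^2\,P'_{J_n}(1+t/2q_n^2)}{q_n^2\,m_n^{2k+2}}\,,
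\qquad
N_k(t)=\sum_{n\in a_J}\frac{g_n^2\,P'_{J_n}(1+t/2q_n^2)}{q_n^2\,m_n^{2k+2}}\,,
\end{equation}
where $P_J$ are the Legendre polynomials. The sums run over $m_n^2>R$, with
$R$ above threshold and different from all $m_n^2$. Their convergence does not
depend on $R$. Each term is a polynomial in $t$ with nonnegative coefficients.

\medskip
{\bf Theorem.} {\it Let (i)--(iii) hold and $\Delta\neq0$.

(a) If $E_k(t)$ converges for $0\leq t<L$, then so does $N_{k+3}(t)$.

(b) If $A\not\equiv0$, then every $E_k(t)$ diverges at some finite $t$. In
particular, there are infinitely many $\pi_J$ states with $g_n\neq0$, and the
ratio $J_n/m_n$ for them is unbounded.}
\medskip

We first separate the natural-parity states. For transverse polarizations in
the c.m. frame the dotted terms in Eq. (1) vanish. The amplitudes for
polarizations perpendicular and parallel to the scattering plane are then
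$$T_\perp=a\,,\qquad T_\parallel=za+q^2(1-z^2)\,b\,.$$
Put $\tau_J=zP'_J-(1-z^2)P''_J=J(J+1)P_J-zP'_J$. The sum and the difference of
$d^J_{11}$ and $d^J_{1,-1}$ are $2P'_J/J(J+1)$ and $2\tau_J/J(J+1)$. Hence a
meson of spin $J$ contributes
\begin{equation}
(T_\perp,\,T_\parallel)=\frac{2g_n^2}{J(J+1)(m_n^2-s)}\times
\begin{cases}(\tau_J,\,P'_J)\,,&P=(-1)^J,\\
(P'_J,\,\tau_J)\,,&P=(-1)^{J+1}.\end{cases}
\end{equation}
Apart from the common factor, the first case has $a=\tau_J$ and
$q^2b=P'_J+zP''_J$, so that $\partial_za+q^2b=J(J+1)P'_J$. The second has
$a=P'_J$ and $q^2b=-P''_J$, so that $\partial_za+q^2b=0$. Therefore the function
\begin{equation}
\Phi=\left(\frac{\partial a}{\partial t}\right)_{\!s}+\frac b2
=\Phi_1(s,t)+\Phi_2(s,u)
\end{equation}
has $s$-channel poles only at the $a_J$ and $\pi_J$ states, where it behaves
as $g_n^2P'_J(z)/[q_n^2(m_n^2-s)]$. The crossed-channel poles of $\Phi_1$ and
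$\Phi_2$ are at most of second order. By Cauchy's estimate for the derivative,
the $\Phi_i$ obey the bounds (ii) and (iii) with a smaller disc $D$.

For large $R$ and $t$ near $t_0$ we now have
\begin{align}
E_k+N_k&=\oint\frac{ds}{2\pi i}\frac{\Phi_1(s,t)}{s^{k+1}}
+\int\frac{ds}{2\pi i}\frac{\Phi_2(s,\Sigma-s-t)}{s^{k+1}}\,,\\
E_k-N_k&=\oint\frac{ds}{2\pi i}\frac{\Phi_2(s,t+\Delta^2/s)}{s^{k+1}}
+\int\frac{ds}{2\pi i}\frac{\Phi_1(s,\Sigma-s-t-\Delta^2/s)}{s^{k+1}}\,,
\end{align}
where $\oint$ runs counterclockwise over $|s|=R$ and $\int$ runs upward along
$\mbox{Re}\,s=R$. To see this, expand the circle to $|s|=R_j$, close the line
to the right by an arc of the same circle, and let $j\to\infty$. Only the
poles $s=m_n^2>R$ are met. In Eq. (7) we have used Eq. (2) and
$P'_J(-z)=(-1)^{J+1}P'_J(z)$. Equation (6) shows that both series converge at
$t_0$. They thus define analytic functions in $|t|<t_0$.

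Let us prove (a). We may suppose that $L>t_0$ and that $L$ differs from all
$m_n^2$. Denote by $\mu^2$ any of the finitely many $m_n^2<L$. Choose $R$ so
large that $\delta=\Delta^2/R$ is much smaller than the distances between the
points $\mu^2$, $t_0$, $L$, and the first pole above $L$, and that
$R>\Sigma+L+\delta$. The crossed-channel poles of the integrands in the line
integrals then stay to the left of the line. By (iii), these integrals are
analytic in the whole disc $|t|<L$.

The circle integral in Eq. (6) has at most double poles at $t=\mu^2$. The
circle integral in Eq. (7), which we call $G_k(t)$, is analytic in the
connected region obtained from $|t|<L$ by removing the small discs
$|t-\mu^2|\leq\delta$. Near $u=\mu^2$,
$$\Phi_2(s,u)=\frac{r_2(s)}{(\mu^2-u)^2}+\frac{r_1(s)}{\mu^2-u}
+\mbox{regular terms},$$
where $r_i(s)=\sum_lr_{i,l}\,s^l$ are polynomials. Substitute $u=t+\Delta^2/s$
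and expand in powers of $\Delta^2/[s(\mu^2-t)]$. This gives the Laurent series
of $G_j(t)$ in a ring around the small disc. Its coefficients of
$(\mu^2-t)^{-3}$ and $(\mu^2-t)^{-4}$ are
\begin{equation}
\Delta^2\,(2r_{2,j+1}+\Delta^2r_{1,j+2})\qquad\mbox{and}\qquad
\Delta^4\,(3r_{2,j+2}+\Delta^2r_{1,j+3})\,.
\end{equation}

If $E_k$ converges for $0\leq t<L$, then all $E_j$ with $j\geq k$ are analytic
in $|t|<L$. Add Eqs. (6) and (7) and continue the sum to the ring. Nothing can
cancel the terms (8), so they vanish for all $j\geq k$. Since $\Delta\neq0$,
for $l\geq k+2$ we obtain
$$2r_{2,l}+\Delta^2r_{1,l+1}=3r_{2,l}+\Delta^2r_{1,l+1}=0\,.$$
Hence
\begin{equation}
\deg r_2\leq k+1\,,\qquad\deg r_1\leq k+2\qquad\mbox{for all }\mu^2<L\,.
\end{equation}
The contribution of the pole terms to the integrand of $G_{k+3}$ is then
analytic for $|s|\geq R$ and falls as $s^{-2}$, so its integral is zero. Thus
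$G_{k+3}$ continues analytically into every small disc. By Eq. (7), $N_{k+3}$
is analytic in $|t|<L$, and its Taylor series converges there. As all the
coefficients in Eq. (3) are nonnegative, the order of summation may be
interchanged, and the series $N_{k+3}$ itself converges. This proves (a).

To prove (b), suppose that some $E_k$ converges for all $t$. By (a), so does
$N_l$ for every $l\geq k+3$. We shall show that the anomalous amplitude then
vanishes.

Let $q'$ and $z'=(t-u)/4qq'$ be the final momentum and the cosine for
$\rho\pi\to\eta\pi$, and let $\tilde g_n$ be the couplings to $\eta\pi$. The
tensor factor in Eq. (1) is proportional to $\sqrt s\,qq'\sin\theta'$, while
$d^J_{10}=-\sin\theta'P'_J/\sqrt{J(J+1)}$. Up to a common constant, the
$s$-channel residues of $A(s,t)-A(s,u)$ are therefore
$$B_n(t)=\frac{g_n\tilde g_n\,P'_J(z'_n)}{\sqrt{J(J+1)}\,m_nq_nq'_n}\,.$$
Only the $a_J$ occur, because this difference is odd in $z'$. The analogue of
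Eq. (6) for $H(s,t)+H(s,u)$, taken at $t=t_0$ where $P_J\geq1$, gives
$\sum\tilde g_n^2/m_n^{2l+2}<\infty$.

We need an inequality for $P'_J$. The generating function of
$P'_J(\cosh\xi)$ is $(1-ve^\xi)^{-3/2}(1-ve^{-\xi})^{-3/2}$. So
$P'_J(\cosh\xi)$ is a combination of the functions $\cosh r\xi$ with
nonnegative coefficients, whose sum is $P'_J(1)=J(J+1)/2$. The Schwarz
inequality and $\cosh^2r\xi\leq\cosh2r\xi$ give
$[P'_J(\cosh\xi)]^2\leq P'_J(1)P'_J(\cosh2\xi)$, and thus
\begin{equation}
[P'_J(1+y)]^2\leq\tfrac12J(J+1)\,P'_J(1+6y)\,,\qquad0\leq y\leq1\,.
\end{equation}
Fix any $L$. For $|t|\leq L$ we have $z'=1+O(1/s)$, so that
$|z'_n-1|\leq c/2q_n^2\leq1$ for some $c=c(L)$ and large $R$. Also
$|P'_J(z')|\leq P'_J(1+|z'-1|)$. Using the Schwarz inequality once more, we find
\begin{equation}
\left(\sum_n\frac{|B_n(t)|}{m_n^{2l+2}}\right)^2\leq
\frac12\,N_l(6c)\sum_n\frac{\tilde g_n^2}{q_n'^2\,m_n^{2l+4}}<\infty\,.
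\end{equation}
The same estimate for the tails shows that $\sum B_n(t)/m_n^{2l+2}$ converges
uniformly and is analytic in $|t|<L$.

As in Eq. (6), this sum is proportional to the circle integral of
$A(s,t)/s^{l+1}$ minus the line integral of $A(s,u)/s^{l+1}$. The latter is
analytic in $|t|<L$ by (iii). Consequently the circle integral has no poles
there, which means that the $t$-channel residues of $A(s,t)$ do not contain
$s^l$. Since $L$ and $l\geq k+3$ are arbitrary, all these residues have degree
at most $k+2$. By the symmetry of $A$, the same holds for its $s$-channel
residues as polynomials in $t$.

By (ii), $A(s,t)$ equals the sum of its $s$-channel pole terms for $t\in D$.
A limit of polynomials of bounded degree is a polynomial, so $A(s,t)$ is a
polynomial in $t$. It has therefore no poles in $t$ and, by symmetry, none in
$s$. Hence $A\equiv0$, contrary to the assumption.

Finally, $P'_J(1+t/2q^2)\leq P'_J(1)\exp(J\sqrt t/q)$ for $t\geq0$. If the
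impact parameters $J_n/q_n$ of the exotic states were bounded by $b_0$, we
would have $E_k(t)\leq E_k(0)\exp(b_0\sqrt t)$ for all $t$, which has just
been excluded. Since $q_n/m_n\to1/2$, the proof is complete.

Equation (9) also tells where the divergence must occur. The amplitude
$a=T_\perp$ keeps its meaning under crossing, so Eq. (4) applies to its
$u$-channel poles too. A nondegenerate natural-parity nonet of spin $J$ and
mass $\mu$, coupled to $\rho\pi$, gives $\deg r_2=\deg\tau_J=J$. Hence
$E_k(t)$ diverges for $t>\mu^2$ whenever $K<k\leq J-2$. For $\Delta=0$ the
terms (8) are absent and nothing follows. This agrees with the decoupling of
the odd waves from $\eta\pi$ at leading order [9].

\begin{center}{\bf A LOWER BOUND FOR THE
\mbox{\boldmath$I^G(J^{PC})=1^-(1^{-+})$} WAVE IN
\mbox{\boldmath$\gamma\pi$} COLLISIONS}\end{center}

The theorem does not single out any one spin. To isolate $J=1$ we replace the
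$\rho$ by a real photon and pass to the chiral limit. In this section $N_c$ is
arbitrary and conditions (i)--(iii) are not used. We rely instead on the usual
analyticity of form factors and on perturbative QCD at large spacelike
momenta, including collinear factorization.

Let $\zeta$ be a real null vector and consider the $I^G=1^-$ operator
$${\cal O}=\bar u\,(\zeta\gamma)\,
\bigl(i\zeta\overrightarrow{D}-i\zeta\overleftarrow{D}\bigr)\,d\,,$$
renormalized at a scale $\mu_0$. Its coupling to $1^{-+}$ mesons was studied
in Refs. [16], and a light-cone sum rule estimate of the $\pi_1\to\pi\gamma$
width was given in Ref. [17]. Lorentz invariance and parity leave two form
factors in the anomalous-parity matrix element
\begin{equation}
\langle\pi^+(p)\gamma(k)|{\cal O}|0\rangle=
e\,\varepsilon_{\mu\nu\tau\kappa}\zeta^\mu\epsilon^{*\nu}k^\tau p^\kappa
\left[\zeta\cdot(k-p)\,U(s)+\zeta\cdot(k+p)\,W(s)\right],
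\end{equation}
where $s=(k+p)^2$. Both are free of kinematic singularities, and parity
forbids a pion pole.

In the c.m. frame $k-p$ is purely spatial, because $k^2=p^2=0$. The two terms
are then proportional to
$(\vec\zeta\cdot[\vec\epsilon^{\,*}\times\vec k])(\vec\zeta\cdot\vec k)$ and
$(\vec\zeta\cdot[\vec\epsilon^{\,*}\times\vec k])\,\zeta^0$. The first is built
from two orthogonal vectors and has $J=2$. The second has $J=1$ and belongs to
the components ${\cal O}^{0i}$, which form a polar vector. Hence {\it only
states with $I^G(J^{PC})=1^-(1^{-+})$ contribute to the discontinuity of $W$.}

We next find $W$ at $s=-Q^2\to-\infty$. For the current
$\bar u(\zeta\gamma)d$ in place of ${\cal O}$, the leading-order result of
Lepage and Brodsky [18] replaces the square bracket in Eq. (12) by
\begin{equation}
\frac{F_\pi}{Q^2}\int_0^1dx\,\varphi(x)
\left(\frac{e_u}{x}+\frac{e_d}{\bar x}\right),\qquad
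\int_0^1dx\,\varphi(x)=1\,,
\end{equation}
up to a conventional phase. Here $F_\pi\approx130$ MeV, $\varphi$ is the pion
distribution amplitude, and $x$ and $\bar x=1-x$ are the momentum fractions of
the quark and antiquark. The two terms describe photon emission by the quark
and by the antiquark.

For ${\cal O}$ the hard diagrams are the same, except that the local vertex
carries the extra factor $\zeta\cdot(l_1-l_2)$, where $l_1$ and $l_2$ are the
quark and antiquark momenta leaving it. Emission from the covariant derivative
does not contribute, since it leaves a vector current between the vacuum and
the pion. In the two diagrams, respectively,
\begin{align*}
l_1-l_2&=(xp+k)-\bar xp=x(k+p)+\bar x(k-p)\,,\\
l_1-l_2&=xp-(\bar xp+k)=-\bar x(k+p)-x(k-p)\,.
\end{align*}
In the coefficient of $\zeta\cdot(k+p)$ the denominators of Eq. (13) cancel,
and the integral reduces to $e_u-e_d=1$ for any shape of $\varphi$. This holds
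for $\mu_0=Q$. The operator is renormalized multiplicatively, as the
nonsinglet momentum fraction is [19], so that
\begin{equation}
W(-Q^2)=\frac{F_\pi}{Q^2}
\left[\frac{\alpha_s(\mu_0^2)}{\alpha_s(Q^2)}\right]^{\nu}
\left[1+O(\alpha_s(Q^2))\right],\qquad\nu=\frac{8C_F}{3\beta_0}\,.
\end{equation}
Here $\nu=32/81$ for three colors and flavors, and $\nu=4/11$ for
$N_c\to\infty$. Thus $W$ is not zero and obeys an unsubtracted dispersion
relation, which exotic states must saturate.

For a $1^{-+}$ state $n$ with momentum $P$ and polarization $e_n$, write
$\langle n|{\cal O}|0\rangle=f_nm_n(\zeta e_n^*)(\zeta P)$, and let
$e\lambda_n\varepsilon_{\mu\nu\tau\kappa}e_n^\mu\epsilon^{*\nu}k^\tau p^\kappa$
be its amplitude for transition to $\pi^+\gamma$. At finite $N_c$ the sums
below include integration over the continuum. With a suitable choice of phase,
\begin{equation}
W(s)=\sum_n\frac{f_nm_n\lambda_n}{m_n^2-s}\,,\qquad
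\sigma_1(s)=\pi^2\alpha\,s\sum_n|\lambda_n|^2\delta(s-m_n^2)\,,
\end{equation}
where $\sigma_1$ is the cross section of $\gamma\pi^+\to\mbox{hadrons}$ in the
$1^{-+}$ wave. The second formula is the optical theorem, with the transition
amplitude of modulus $e|\lambda_n|s/2$.

To eliminate the unknown $f_n$ we use the positivity of a two-point function,
as in Okubo's bounds for form factors [20]. Since $\zeta^2=0$, the correlator
of ${\cal O}$ and ${\cal O}^\dagger$ has the form $(\zeta P)^4\Pi(P^2)$. Every
intermediate state contributes to $\mbox{Im}\,\Pi$ with a nonnegative sign,
and the sum of $|\zeta e_n|^2$ over polarizations is $(\zeta P)^2/m_n^2$.
Therefore
$$\frac1\pi\,\mbox{Im}\,\Pi(s)\geq\sum_n|f_n|^2\delta(s-m_n^2)\,.$$
The Schwarz inequality applied to the derivative of $W$ gives
$$|W'(-Q^2)|^2\leq\sum_n\frac{|f_n|^2}{(m_n^2+Q^2)^3}\;
\sum_n\frac{m_n^2|\lambda_n|^2}{m_n^2+Q^2}\,,$$
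and the first sum does not exceed $\Pi''(-Q^2)/2$. At large $Q^2$ and
$\mu_0=Q$, the function $\Pi''$ is given by the quark loop with the spectral
density
$$\frac{N_c}{2\pi^2}\int_0^1dx\,x\bar x\,(x-\bar x)^2=\frac{N_c}{60\pi^2}\,,$$
that is, $\Pi''=N_c/(60\pi^2Q^4)$. Using also $|W'|=F_\pi/Q^4$ from Eq. (14),
we arrive at
\begin{equation}
\int_0^\infty\frac{\sigma_1(s)\,ds}{s+Q^2}\ \geq\
2\pi^2\alpha\,\frac{|W'(-Q^2)|^2}{\Pi''(-Q^2)}\ =\
\frac{120\pi^4\alpha F_\pi^2}{N_c\,Q^4}\left[1+O(\alpha_s(Q^2))\right].
\end{equation}
The inequality holds for every $Q^2>0$ and is independent of $\mu_0$. The last
expression is the large-$Q^2$ form of the bound and contains no adjustable
constants.

For $N_c\to\infty$ the singularities of $W$ are poles. A finite number of them
would make $W$ rational, in conflict with the factor $(\ln Q^2)^{4/11}$ in
Eq. (14). Hence {\it infinitely many $\pi_1$ states have widths
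$\Gamma_n=\Gamma(\pi_1\to\pi\gamma)$ which remain nonzero as $N_c\to\infty$},
as does the $\omega\to\pi\gamma$ width. Since
$\Gamma_n=\alpha|\lambda_n|^2m_n^3/24$, Eq. (16) becomes
\begin{equation}
\sum_{\pi_1}\frac{\Gamma_n}{m_n(m_n^2+Q^2)}\ \geq\
\frac{5\pi^2\alpha F_\pi^2}{N_c\,Q^4}\left[1+O(\alpha_s(Q^2))\right],
\end{equation}
where $F_\pi^2/N_c$ has a finite limit. If, as usual, the transition form
factor of such a state vanishes at infinite photon virtuality, it must have a
pole. The state is then coupled to $V\pi$, with $V$ the $\rho$ or one of its
excitations. Massless pions and real photons at large $N_c$ are also the
setting of Ref. [11], so the list of exchanged mesons adopted there is
incomplete for QCD.

For orientation we compare with the $a_2(1320)$, as was done in Ref. [7]. At
$N_c=3$ and $Q^2=10$ GeV$^2$ the leading term on the right of Eq. (16) is 1.9
$\mu$b. The $a_2$, with $\Gamma_{\pi\gamma}\approx0.31$ MeV [21], contributes
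$40\pi^2\Gamma_{\pi\gamma}/[m_{a_2}(m_{a_2}^2+Q^2)]\approx3.1\ \mu$b to the
same integral for its own wave. This comparison is only an estimate, because
we have not calculated the radiative and power corrections. At $N_c=3$ the
cross section $\sigma_1$ also includes nonresonant production.

To sum up, under conditions (i)--(iii) the anomalous $VPPP$ amplitude cannot
exist without an infinite family of $1^-(\mbox{odd}^{-+})$ resonances in
$\rho\pi$ scattering, and QCD bounds the strength of the $1^{-+}$ wave in
$\gamma\pi$ collisions from below. The resonances appear at leading order in
$1/N_c$ and so form nonets. Our arguments give no support to the
$\{10\}-\{\overline{10}\}$ variant of Ref. [7]. They do not fix the mass of
the lightest $\pi_1$ or its share of the bound (16).

\begin{center}{\bf REFERENCES}\end{center}
\small
\begin{enumerate}
\item COMPASS Collaboration, Phys. Rev. D {\bf105}, 012005 (2022);
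D. Sp\"ulbeck, arXiv:2611.16397.
\item BESIII Collaboration, arXiv:2604.12524.
\item A. Rodas et al., Phys. Rev. Lett. {\bf122}, 042002 (2019).
\item A.J. Woss et al., Phys. Rev. D {\bf103}, 054502 (2021); for a review see
J.J. Dudek, arXiv:2608.16784.
\item J. Schechter and S. Okubo, Phys. Rev. {\bf135}, B1060 (1964).
\item A. Schwimmer, Phys. Rev. {\bf184}, 1508 (1969); ``Analyticity
constraints for exotic mesons'', Sec. 3.15 of the PKI2018 mini-proceedings,
arXiv:1804.06528.
\item N.N. Achasov and G.N. Shestakov, hep-ph/0110134; Phys. Rev. D {\bf63},
014017 (2001).
\item T.D. Cohen, Phys. Lett. B {\bf427}, 348 (1998).
\item P.R. Page, hep-ph/0303170.
\item J. Albert and L. Rastelli, JHEP {\bf09} (2024) 039, arXiv:2307.01246.
\item T. Ma, A. Pomarol, and F. Sciotti, JHEP {\bf11} (2023) 176,
arXiv:2307.04729.
\item J. Albert, J. Henriksson, L. Rastelli, and A. Vichi, arXiv:2612.39789.
\item D.Z. Freedman and J.-M. Wang, Phys. Rev. {\bf153}, 1596 (1967).
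\item G. 't Hooft, Nucl. Phys. B {\bf72}, 461 (1974); E. Witten, Nucl. Phys. B
{\bf160}, 57 (1979).
\item G. Veneziano, Nuovo Cim. A {\bf57}, 190 (1968).
\item I.I. Balitsky, D.I. Diakonov, and A.V. Yung, Z. Phys. C {\bf33}, 265
(1986); I.V. Anikin et al., hep-ph/0401130, hep-ph/0411407.
\item S.-L. Zhu, hep-ph/9903537.
\item G.P. Lepage and S.J. Brodsky, Phys. Rev. D {\bf22}, 2157 (1980).
\item D.J. Gross and F. Wilczek, Phys. Rev. D {\bf9}, 980 (1974).
\item S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf110}, 030001
(2024).
\end{enumerate}
\end{document}
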